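\documentclass{amsart}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Delayed orbits and the Kolmogorov property]
{Delayed orbits and the Kolmogorov property for rank 1 geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call and Thompson proved that the unique equilibrium states found by Burns,
Climenhaga, Fisher and Thompson for rank 1 geodesic flows have the Kolmogorov
property. We give a short proof by counting orbit segments. We cut typical
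orbits and use specification to insert a delay at each cut. If there were a
non-trivial partition of zero entropy, it would reveal where the delays had
been inserted, and the delayed orbits would carry more pressure than the whole
system. The argument needs no product system, Gibbs estimate, local product
structure of the measure, or symbolic coding.
\end{abstract}

\maketitle

\section{Introduction}

Consider the geodesic flow $(g_t)$ on the unit tangent bundle of a closed
connected $C^\infty$ Riemannian manifold $M$ of non-positive curvature. A
vector is \emph{singular} if its geodesic carries a non-zero parallel
orthogonal Jacobi field, and \emph{regular} otherwise. This splits $T^1M$ into
a closed invariant set $\Sing$ and its complement $\Reg$. We assume throughout
that $M$ has \emph{rank 1}, that is, $\Reg\neq\emptyset$. We write $\ph^u$ for
the geometric potential, $P(\ph)$ for the topological pressure of a continuous
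function $\ph$, and $P(\Sing,\ph)$ for its pressure on the singular set, which
is $-\infty$ if that set is empty.

Burns, Climenhaga, Fisher and Thompson \cite[Theorem A]{BCFT} showed that if
$\ph$ is H\"older continuous or a multiple of $\ph^u$, and if
$P(\Sing,\ph)<P(\ph)$, then $\ph$ has exactly one equilibrium state $\mu_\ph$.
Our purpose is to give a simple proof of the following theorem of Call and
Thompson \cite{CaT}.

\begin{thmx}\label{main}
Suppose that $M$ is a closed rank 1 manifold, that $\ph\colon T^1M\to\RR$ is
H\"older continuous or equal to $q\ph^u$ for some $q\in\RR$, and that
$P(\Sing,\ph)<P(\ph)$. Then the geodesic flow has the Kolmogorov property with
respect to $\mu_\ph$.
\end{thmx}

Before \cite{CaT}, Babillot \cite{Bab} had shown that Knieper's measure of
maximal entropy \cite{Kn} is mixing, and the case of surfaces was covered by
work of Ledrappier, Lima and Sarig \cite{LLS}. The proof in \cite{CaT} uses a
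criterion of Ledrappier \cite{L} to reduce the problem to uniqueness of the
equilibrium state for $(g_t\times g_t)$, and then extends the uniqueness theory
of \cite{CT} to that flow. This calls for an orbit decomposition and a pressure
gap on the product, a substitute for expansivity, Gibbs estimates, and a
separate proof of weak mixing. Call \cite{Call} removed several hypotheses from
the abstract form of this argument.

The stronger Bernoulli property has since been obtained from product structure
of the measure. That structure is supplied by countable Markov codings in
\cite{ALP} (see also \cite{LP}), by Gibbs estimates, for certain potentials, in
\cite{CCESW}, and by a Patterson--Sullivan construction in \cite{Wu}. The
recent preprint \cite{Wang} gives further criteria for the $K$-property and
applies them to frame flows. We have seen only excerpts of it, and make no
comparison with its proofs.

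Our argument rules out partitions of zero entropy directly. Suppose that
$\{A,A^c\}$ is one. Typical orbit segments then have only subexponentially many
itineraries with respect to $A$, so at no cost in pressure we may consider only
segments with one and the same itinerary. This itinerary serves as a clock. Cut
one of the segments at several places, and rejoin the pieces by specification,
with a delay of length $\tau$ at each cut. After each cut the new orbit falls a
further $\tau$ behind the clock, so the positions of the cuts can be recovered
from it. A cut changes the weight of the orbit by a bounded factor, while the
number of positions open to it is as large as we wish if the cuts are sparse.
The delayed orbits therefore have pressure greater than $P(\ph)$, which is
absurd.

Apart from classical ergodic theory, the proof uses three geometric facts from
\cite{BCFT}, stated in Proposition \ref{geometry}. All three are also inputs to
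\cite{CaT}. Uniqueness and the pressure gap are used only to see that $\mu_\ph$
is ergodic and gives full measure to $\Reg$.

Several ingredients have precedents. Weighing the bounded cost of a defect
against the entropy of its position is the classical Landau argument against
phase transitions in one dimension. Producing pressure by cutting orbits at
variable places and applying specification is the method behind the entropy gap
in \cite[\S8]{BCFT} and the lower bound for the entropy of equilibrium states
in \cite{CFT}. The closest argument we know is Pavlov's proof of uniqueness for
expansive systems with non-uniform specification \cite{Pav}. He concatenates
segments typical for two different equilibrium states, and tells the
concatenations apart using disjoint compact sets together with forward and
backward ergodic averages. Lemma \ref{clock} adapts this device. Pavlov reaches
the $K$-property through Ledrappier's criterion. What we add is the comparison
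of a zero entropy itinerary with its own shift, which lets the counting
argument give the $K$-property by itself.

We recall definitions and known results in \S\ref{s.background}, and pass from
the flow to a single map in \S\ref{s.discrete}. In \S\ref{s.clock} we show how
to detect a delay, and in \S\ref{s.count} we count delayed orbits and finish
the proof.

\section{Background}\label{s.background}

\subsection{Pressure and entropy}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$. Put
$d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and let $B_n(x,\eps)$ be the open
$d_n$-ball of radius $\eps$ about $x$. A set is \emph{$(n,\eps)$-separated} if
its distinct points are at $d_n$-distance at least $\eps$. For continuous
$\psi\colon X\to\RR$, write $\|\psi\|=\sup|\psi|$ and
$S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$. The pressure of $\psi$ is
\[
P(f,\psi)=\sup_{\delta>0}\,\limsup_{n\to\infty}\frac1n\log\,
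\sup\Big\{\sum_{z\in Z}e^{S_n\psi(z)} : Z\text{ is $(n,\delta)$-separated}\Big\}.
\]
By the variational principle, this is the supremum of
$h_\mu(f)+\int\psi\,d\mu$ over invariant probability measures. A measure which
attains it is an \emph{equilibrium state}. The definitions for a flow are the
same, with real times and with integrals in place of sums along orbits.

We use Katok's entropy formula \cite[Theorem 1.1]{Katok}. If $\mu$ is ergodic,
and $R(n,\rho)$ is the least number of balls $B_n(x,\rho)$ whose union has
measure at least $1/2$, then
\begin{equation}\label{katok}
h_\mu(f)=\lim_{\rho\to0}\,\liminf_{n\to\infty}\frac1n\log R(n,\rho).
\end{equation}

\subsection{The $K$-property}\label{s.K}
The \emph{Pinsker algebra} $\Pi(f)$ of $(X,f,\mu)$ consists of the measurable
sets $A$ with $h_\mu(f,\{A,A^c\})=0$. By the Rokhlin--Sinai theorem \cite{RS},
the system has the Kolmogorov property, or \emph{$K$-property}, exactly when
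$\Pi(f)$ is trivial. A flow $(g_t)$ has the $K$-property if $g_t$ does for all
$t\ne0$.

It is classical that one value of $t$ suffices \cite{Gur}. We recall the
reason, as in \cite[\S2.3]{CaT}. The algebra $\Pi(g_t)$ is preserved by the
flow, which commutes with $g_t$. Abramov's formula $h(g_s)=|s|h(g_1)$
\cite{Ab}, applied to this factor, gives $\Pi(g_t)\subset\Pi(g_s)$ for all
$s,t\neq0$.

We also recall that if $\mu$ is ergodic for the flow, then it is ergodic for
$g_t$ for all but countably many $t$ \cite{PS}.

\subsection{Rank 1 geodesic flows}
Let $\gamma_v$ be the geodesic with initial vector $v$, and let $d_M$ be the
distance on $M$. The geometric potential is
$\ph^u(v)=-\lim_{t\to0}\frac1t\log\det(dg_t|_{E^u_v})$, where $E^u$ is the
unstable bundle. It is continuous. Let $\lambda(v)\geq0$ be the least absolute
value of a principal curvature of the stable or unstable horosphere of $v$, at
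the footpoint of $v$. This is the continuous function $\lambda$ of
\cite[\S2.4]{BCFT}. For $\eta>0$, let $\GGG(\eta)$ be the set of orbit segments
$(v,t)\in T^1M\times[0,\infty)$ such that
\[
\int_0^u\lambda(g_sv)\,ds\ge\eta u
\quad\text{and}\quad
\int_0^u\lambda(g_{t-s}v)\,ds\ge\eta u
\qquad\text{for all }u\in[0,t].
\]
We say that $w$ \emph{$\delta$-shadows} $(v,t)$ if
$d_M(\gamma_v(s),\gamma_w(s))<\delta$ for all $s\in[0,t+1]$. These vectors $w$
form the Bowen ball for the Knieper metric, which is the metric used in
\cite{BCFT}.

\begin{prop}[Burns--Climenhaga--Fisher--Thompson]\label{geometry}
Let $\eta>0$, and let $\ph$ be H\"older continuous or a multiple of $\ph^u$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\delta>0$, every sufficiently large $T$ has the following
property. Given any finite sequence
$(v_0,t_0),\dots,(v_r,t_r)\in\GGG(\eta)$, there is $w\in T^1M$ such that
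$g_{t_0+\dots+t_{j-1}+jT}\,w$ $\delta$-shadows $(v_j,t_j)$ for $0\le j\le r$.
\item There are $\eps,V>0$ such that
$\big|\int_0^t(\ph(g_sv)-\ph(g_sw))\,ds\big|\le V$ whenever
$(v,t)\in\GGG(\eta)$ and $w$ $\eps$-shadows $(v,t)$.
\item If $\lambda(v)=0$, then the $\alpha$-limit set or the $\omega$-limit set
of $v$ lies in $\Sing$.
\end{enumerate}
\end{prop}

Part (a) is \cite[Theorem 4.1]{BCFT}, which allows the transition times to be
prescribed. Part (b) is \cite[Corollaries 7.5 and 7.8]{BCFT}, and part (c) is
\cite[Corollary 3.5]{BCFT}.

\section{Passing to discrete time}\label{s.discrete}

Assume the hypotheses of Theorem \ref{main}, and write $\mu=\mu_\ph$. Being the
only equilibrium state, $\mu$ is ergodic for the flow. The pressure gap and the
variational principle on $\Sing$ exclude $\mu(\Sing)=1$, so $\mu(\Reg)=1$.
Choose $a>0$ such that $\mu$ is ergodic for $g_a$, and set
\begin{gather*}
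X=T^1M,\qquad f=g_a,\qquad \psi=\int_0^a\ph\circ g_s\,ds,\\
d(v,w)=\max_{0\le s\le a+1}d_M(\gamma_v(s),\gamma_w(s)).
\end{gather*}
Then $S_n\psi=\int_0^{na}\ph\circ g_s\,ds$, and $w\in B_n(v,\delta)$ if and
only if $w$ $\delta$-shadows $(v,na)$. By \S\ref{s.K}, it is enough to show
that $\Pi(f)$ is trivial. The next proposition lists everything we will need
for this. Given $G\subset X$, we call $(x,n)$ a \emph{$G$-segment} if $n\geq1$
and both $x$ and $f^nx$ lie in $G$.

\begin{prop}\label{discrete}
The measure $\mu$ is an ergodic equilibrium state for $(f,\psi)$. There are a
Borel set $G$ with $\mu(G)>9/10$ and constants $\eps,V>0$ with the following
properties.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{spec} \textup{(Specification.)} For each $\delta>0$, every
sufficiently large integer $\tau$ has the following property. Given any finite
sequence of $G$-segments $(x_0,n_0),\dots,(x_r,n_r)$, there is $z\in X$ with
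\[
f^{n_0+\dots+n_{j-1}+j\tau}z\in B_{n_j}(x_j,\delta)\qquad(0\le j\le r).
\]
\item\label{bowen} \textup{(Bowen property.)} If $(x,n)$ is a $G$-segment and
$y\in B_n(x,\eps)$, then $|S_n\psi(x)-S_n\psi(y)|\le V$.
\item\label{hexp} \textup{(Entropy expansivity.)} Given $\rho,\beta>0$, for all
large $n$ every ball $B_n(x,\eps)$ can be covered by at most $e^{\beta n}$
balls $B_n(y,\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
The sums which define $P(f,\psi)$ at time $n$ are those which define $P(\ph)$
at time $na$. Hence $P(f,\psi)\le aP(\ph)=h_\mu(f)+\int\psi\,d\mu$, and $\mu$
is an equilibrium state for $(f,\psi)$.

Almost every $v$ is regular and, by Poincar\'e recurrence, belongs to both of
its limit sets. So $\lambda>0$ almost everywhere, by Proposition
\ref{geometry}(c). For almost every $v$, the two averages
$\frac1u\int_0^u\lambda(g_{\pm s}v)\,ds$ are therefore positive continuous
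functions of $u>0$. They tend to $\lambda(v)>0$ as $u\to0$, and to
$\int\lambda\,d\mu>0$ as $u\to\infty$, so they are bounded away from zero. It
follows that for small $\eta>0$ the closed set
\[
G=\Big\{v:\int_0^u\lambda(g_{\pm s}v)\,ds\ge\eta u
\text{ for both signs and all }u>0\Big\}
\]
has measure greater than $9/10$. If $(v,n)$ is a $G$-segment then
$(v,na)\in\GGG(\eta)$. Thus \ref{spec} and \ref{bowen} follow from Proposition
\ref{geometry}(a), with $T=\tau a$, and from Proposition \ref{geometry}(b). We
may take $\eps$ smaller than the injectivity radius of $M$.

Property \ref{hexp} is due to Knieper \cite{Kn}, and comes from convexity. Fix
a lift of $\gamma_v$ to the universal cover $\tilde M$. If $w\in B_n(v,\eps)$,
then $\gamma_w$ has a lift which stays within $\eps$ of it on $[0,na+1]$. Since
$M$ is compact, there is $c=c(\rho)$ such that every $\eps$-ball in $\tilde M$
can be divided into at most $c$ sets of diameter less than $\rho$. Sorting the
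vectors $w$ by the two endpoints of their lifts divides $B_n(v,\eps)$ into at
most $c^2$ classes. The distance between two geodesics in $\tilde M$ is a
convex function of time, so vectors in the same class are at $d_n$-distance
less than $\rho$.
\end{proof}

Write $h=h_\mu(f)$, which is finite by \ref{hexp}. Subtracting a constant from
$\psi$, we assume from now on that
\begin{equation}\label{normal}
P(f,\psi)=0,\qquad\text{and hence}\qquad \int\psi\,d\mu=-h.
\end{equation}

\begin{lem}\label{separated}
Given $\beta>0$, for all large $n$ every Borel set $Y$ with $\mu(Y)\ge1/2$
contains an $(n,\eps)$-separated set of at least $e^{n(h-\beta)}$ points.
\end{lem}

\begin{proof}
By \eqref{katok}, there is $\rho>0$ with $R(n,\rho)\ge e^{n(h-\beta/2)}$ for
large $n$. If $F$ is a maximal $(n,\eps)$-separated subset of $Y$, then the
balls $B_n(x,\eps)$ with $x\in F$ cover $Y$. So
$R(n,\rho)\le e^{n\beta/2}\,\#F$ for large $n$, by \ref{hexp}.
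\end{proof}

\section{Detecting a delay}\label{s.clock}

Suppose, for a contradiction, that $\Pi(f)$ contains a Borel set $A$ with
$0<\mu(A)<1$. The \emph{$n$-name} of a point $x$ is the sequence
$(1_A(f^ix))_{0\le i<n}$. We choose three constants $\delta$, $\tau$ and $L$,
in that order.

Let $\theta=\mu(A)\mu(A^c)$. Take compact sets $D_1\subset A$ and
$D_0\subset A^c$ whose union $D$ satisfies $\mu(D^c)<\theta$. Fix $\delta>0$
with
\[
3\delta\le\min\{\eps,\ d(D_0,D_1)\}.
\]
By ergodicity, the Ces\`aro averages of the sequence
$\mu(A\mathbin{\triangle}f^{-\tau}A)$ converge to $2\theta$, which exceeds
$\theta+\mu(D^c)$. We can therefore fix $\tau\geq1$, large enough for
\ref{spec} at scale $\delta$, such that the set
\[
U=D\cap(A\mathbin{\triangle}f^{-\tau}A)
\]
has $\mu(U)>\theta$. For an integer $L\geq1$, let $E$ be the set of $y\in G$
such that for every $\ell\ge L$,
\begin{equation}\label{E}
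\#\{0\le i<\ell: f^iy\in U\}>\theta\ell
\quad\text{and}\quad
\#\{1\le i\le\ell: f^{-i}y\notin D\}<\theta\ell .
\end{equation}
By the ergodic theorem for $f$ and $f^{-1}$, we have $\mu(E)\to\mu(G)$ as
$L\to\infty$. Fix $L$ with $\mu(E)>9/10$, and put $p=L+\tau$.

The next lemma says that two orbits with the same name cannot stay close once
one of them has been delayed by $\tau$.

\begin{lem}\label{clock}
Let $x$ and $x'$ have the same $n$-name. Suppose that $f^tx\in E$ and
$f^{t'}x'\in E$, where $0\le t$ and $t+p\le t'\le n$. Then there is an integer
$s$ with
\[
t\le s<t'-\tau\qquad\text{and}\qquad d(f^sx,f^{s+\tau}x')\ge3\delta .
\]
\end{lem}

\begin{proof}
There are $\ell=t'-\tau-t\ge L$ integers $s$ in this range, and $s+\tau$ runs
over $t'-\ell,\dots,t'-1$. By \eqref{E} at $f^tx$, more than $\theta\ell$ of
them have $f^sx\in U$. By \eqref{E} at $f^{t'}x'$, fewer than $\theta\ell$ of
them have $f^{s+\tau}x'\notin D$. So for some $s$ we have both
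$f^sx\in U\subset D$ and $f^{s+\tau}x'\in D$. The definition of $U$ and the
equality of names give
\[
1_A(f^sx)\ne1_A(f^{s+\tau}x)=1_A(f^{s+\tau}x').
\]
Thus one of the points $f^sx$ and $f^{s+\tau}x'$ is in $D_0$, and the other is
in $D_1$.
\end{proof}

\section{Pressure estimate for delayed orbits}\label{s.count}

Put $C=4+2V+\tau\|\psi\|$, and fix an integer $m\ge e^{2C+2}$. All constants
are now fixed. Let $k$ be a large integer, and let $n=(km+1)p$. We call the
times $p,2p,\dots,kmp$ \emph{sites}, and divide them into $k$ \emph{windows} of
$m$ consecutive sites each. Note that
\begin{equation}\label{nk}
k\le n\le(m+1)pk .
\end{equation}

\subsection{Many orbits with one name}
The following lemma is the only place where we use that $\{A,A^c\}$ has zero
entropy.

\begin{lem}\label{onename}
For all large $k$, there is an $(n,\eps)$-separated set $F$ with
$\#F\ge e^{nh-2k}$, whose points $x$ all have the same $n$-name and satisfy:
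\begin{enumerate}[label=\textup{(\roman*)}]
\item $x\in G$ and $f^nx\in G$;
\item $f^tx\in E$ for at least half of the sites $t$;
\item $S_n\psi(x)\ge-nh-k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi_n$ be the partition of $X$ according to $n$-names, and let $Y$ be the
set of points $x$ which satisfy (i)--(iii) and also
\begin{enumerate}
\item[(iv)] the element of $\xi_n$ containing $x$ has measure at least
$e^{-k}$.
\end{enumerate}
Since $\mu(G^c)<1/10$, condition (i) fails on a set of measure less than $1/5$.
Since $\mu(E^c)<1/10$, so does (ii), by Markov's inequality. The measure of the
set where (iii) fails tends to $0$ as $k\to\infty$, by the ergodic theorem,
\eqref{normal} and \eqref{nk}. By Markov's inequality again, (iv) fails on a
set of measure at most $H_\mu(\xi_n)/k$. This tends to $0$ by \eqref{nk},
because $A\in\Pi(f)$ means that $H_\mu(\xi_n)=o(n)$.

Hence $\mu(Y)\ge1/2$ for large $k$. Lemma \ref{separated}, with
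$\beta=1/((m+1)p)$, gives an $(n,\eps)$-separated subset of $Y$ with at least
$e^{nh-k}$ points. By (iv), at most $e^k$ names occur among these points. Let
$F$ consist of those with the most frequent name.
\end{proof}

\subsection{Cutting and rejoining}
A \emph{cutting} of $x\in F$ is a set $\bt$ of sites, at most one from each
window, such that $f^tx\in E$ for all $t\in\bt$. Let $c_i$ be the number of
sites $t$ in the $i$th window with $f^tx\in E$. Concavity of the logarithm
gives $1+c_i\ge(1+m)^{c_i/m}$, and (ii) gives $\sum_i c_i\ge km/2$. So the
number of cuttings of $x$ is
\[
\prod_{i=1}^k(1+c_i)\ge m^{k/2}.
\]
There are $2^k$ sets of windows. We can therefore choose a set $J$ of windows
so that the collection $\Omega$ of pairs $(x,\bt)$, where $x\in F$ and $\bt$ is
a cutting of $x$ which meets exactly the windows in $J$, satisfies
\begin{equation}\label{Omega}
\#\Omega\ge2^{-k}m^{k/2}\,\#F\ge m^{k/2}e^{nh-3k}.
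\end{equation}

Let $r=\#J\le k$ and $N=n+r\tau$. Given $(x,\bt)\in\Omega$, write
$\bt=\{t_1<\dots<t_r\}$, and put $t_0=0$ and $t_{r+1}=n$. By (i) and the
inclusion $E\subset G$, each piece $(f^{t_j}x,\,t_{j+1}-t_j)$ is a $G$-segment.
So \ref{spec} provides a point $z=z(x,\bt)$ with
\begin{equation}\label{shadow}
d(f^{s+j\tau}z,f^sx)<\delta
\qquad\text{whenever }0\le j\le r\text{ and }t_j\le s<t_{j+1}.
\end{equation}
Applying \ref{bowen} to the $r+1\le2k$ pieces, and then (iii), we get
\begin{equation}\label{weight}
S_N\psi(z)\ge S_n\psi(x)-(r+1)V-r\tau\|\psi\|
\ge-nh-k(1+2V+\tau\|\psi\|).
\end{equation}

\begin{lem}\label{distinct}
If $(x,\bt)$ and $(x',\bt')$ are distinct elements of $\Omega$, then
$z=z(x,\bt)$ and $z'=z(x',\bt')$ satisfy $d_N(z,z')>\delta$.
\end{lem}

\begin{proof}
If $\bt=\bt'$, then $x\ne x'$, and \eqref{shadow} gives
$d_N(z,z')>d_n(x,x')-2\delta\ge\eps-2\delta\geq\delta$.

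Otherwise we may assume that $t_j<t'_j$ for some $j\in\{1,\dots,r\}$. These two
sites lie in the same window, namely the $j$th window of $J$, so
\[
t'_{j-1}<t_j\qquad\text{and}\qquad t_j+p\le t'_j<t_{j+1}.
\]
Lemma \ref{clock} gives $s$ with $t_j\le s<t_j'-\tau$ and
$d(f^sx,f^{s+\tau}x')\ge3\delta$. We have $t_j\le s<t_{j+1}$ and
$t'_{j-1}\le s+\tau<t'_j$. Consider the time
\[
u=s+j\tau=(s+\tau)+(j-1)\tau<N .
\]
By \eqref{shadow}, the point $f^uz$ is within $\delta$ of $f^sx$, and $f^uz'$
is within $\delta$ of $f^{s+\tau}x'$. Hence $d(f^uz,f^uz')>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{distinct}, the points $z(x,\bt)$ are distinct and form an
$(N,\delta)$-separated set. By \eqref{Omega}, \eqref{weight} and the choice of
$m$,
\[
\sum_{(x,\bt)\in\Omega}e^{S_N\psi(z(x,\bt))}\ge m^{k/2}e^{-Ck}\ge e^k .
\]
Since $k\le N\le((m+1)p+\tau)k$, letting $k\to\infty$ gives
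\[
P(f,\psi)\ge\frac1{(m+1)p+\tau}>0,
\]
which contradicts \eqref{normal}. So $\Pi(f)$ is trivial, and by \S\ref{s.K}
the geodesic flow has the $K$-property with respect to $\mu_\ph$.
\end{proof}

\subsection{A general criterion}
After Proposition \ref{discrete} we made no use of the geometry. Moreover,
property \ref{hexp} holds at all small scales for any entropy expansive
homeomorphism \cite[Proposition 2.2]{Bow}. We have therefore also proved the
following.

\begin{thm}
Let $f$ be an entropy expansive homeomorphism of a compact metric space, and
let $\mu$ be an ergodic equilibrium state for a continuous function $\psi$.
Suppose that \ref{spec} and \ref{bowen} hold for some Borel set $G$ with
$\mu(G)>9/10$ and some $\eps,V>0$. Then $(f,\mu)$ has the $K$-property.
\end{thm}

For the geodesic flow, uniqueness and the pressure gap appeared only in the
first paragraph of \S\ref{s.discrete}. So if $\ph$ is H\"older continuous or a
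multiple of $\ph^u$, the same proof gives the $K$-property for every ergodic
equilibrium state with $\mu(\Reg)=1$, whether or not the gap holds.

\begin{thebibliography}{99}

\bibitem{Ab} L.~M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk
SSSR \textbf{128} (1959), 873--875.

\bibitem{ALP} E.~Araujo, Y.~Lima, and M.~Poletti, \emph{Symbolic dynamics for
nonuniformly hyperbolic maps with singularities in high dimension}, Mem. Amer.
Math. Soc. \textbf{301} (2024).

\bibitem{Bab} M.~Babillot, \emph{On the mixing property for hyperbolic
systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem{Bow} R.~Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc.
\textbf{164} (1972), 323--331.

\bibitem{BCFT} K.~Burns, V.~Climenhaga, T.~Fisher, and D.~J. Thompson,
\emph{Unique equilibrium states for geodesic flows in nonpositive curvature},
Geom. Funct. Anal. \textbf{28} (2018), 1209--1259.

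\bibitem{Call} B.~Call, \emph{The K-property for some unique equilibrium states
in flows and homeomorphisms}, arXiv:2007.00035.

\bibitem{CCESW} B.~Call, D.~Constantine, A.~Erchenko, N.~Sawyer, and G.~Work,
\emph{Local product structure for equilibrium states of geodesic flows and
applications}, arXiv:2403.17791.

\bibitem{CaT} B.~Call and D.~J. Thompson, \emph{Equilibrium states for
self-products of flows and the mixing properties of rank 1 geodesic flows},
J. Lond. Math. Soc. \textbf{105} (2022); arXiv:1906.09315.

\bibitem{CFT} V.~Climenhaga, T.~Fisher, and D.~J. Thompson, \emph{Equilibrium
states for Ma\~n\'e diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{39}
(2019); arXiv:1703.05722.

\bibitem{CT} V.~Climenhaga and D.~J. Thompson, \emph{Unique equilibrium states
for flows and homeomorphisms with non-uniform structure}, Adv. Math.
\textbf{303} (2016), 745--799.

\bibitem{Gur} B.~M. Gurevi\v{c}, \emph{Some existence conditions for
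$K$-decompositions for special flows}, Trans. Moscow Math. Soc. \textbf{17}
(1967).

\bibitem{Katok} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits
for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51}
(1980), 137--173.

\bibitem{Kn} G.~Knieper, \emph{The uniqueness of the measure of maximal entropy
for geodesic flows on rank 1 manifolds}, Ann. of Math. (2) \textbf{148} (1998),
291--314.

\bibitem{L} F.~Ledrappier, \emph{Mesures d'\'equilibre d'entropie
compl\`etement positive}, Ast\'erisque \textbf{50} (1977), 251--272.

\bibitem{LLS} F.~Ledrappier, Y.~Lima, and O.~Sarig, \emph{Ergodic properties of
equilibrium measures for smooth three dimensional flows}, Comment. Math. Helv.
\textbf{91} (2016), 65--106.

\bibitem{LP} Y.~Lima and M.~Poletti, \emph{Homoclinic classes of geodesic flows
on rank 1 manifolds}, arXiv:2403.03759.

\bibitem{Pav} R.~Pavlov, \emph{On non-uniform specification and uniqueness of
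the equilibrium state in expansive systems}, Nonlinearity \textbf{32} (2019);
arXiv:1702.02870.

\bibitem{PS} C.~Pugh and M.~Shub, \emph{Ergodic elements of ergodic actions},
Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{RS} V.~A. Rokhlin and Ya.~G. Sinai, \emph{Construction and properties
of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961),
1038--1041.

\bibitem{Wang} T.~Wang, \emph{The K-property of equilibrium states for systems
with non-uniform structure}, arXiv:2610.37392.

\bibitem{Wu} W.~Wu, \emph{Patterson--Sullivan construction of equilibrium
states and weighted counting in nonpositive curvature}, arXiv:2509.09924.

\end{thebibliography}

\end{document}
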